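# Parallel Minimum Spanning Trees and Hierarchical Spatial Clustering in Three Dimensions in Almost-Linear Work for Every ℓ_p Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a parallel algorithm for minimum spanning trees and HDBSCAN\* hierarchies of $n$ points in $\mathbb R^3$. It applies to every $\ell_p$ norm with $1<p<\infty$ and to every smooth, positively curved norm. For constant minPts and any fixed $\epsilon>0$, it reaches additive error $\delta$ in $O(n(n/\delta)^\epsilon)$ expected work and polylogarithmic depth. For integer $p$ and polynomially bounded integer coordinates, it returns the exact answer in $O(n^{1+\epsilon})$ expected work. To our knowledge, no exponent below $4/3$ was known for any $p\notin\{1,2,\infty\}$.

The main ingredient is a structure theorem for nearly closest pairs that uses only smoothness and curvature. We also show that in four dimensions the problem is at least as hard as Hopcroft's problem, for every $1<p<\infty$.

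## 1 Introduction

We consider two closely related problems on points in a normed space. The first is the minimum spanning tree (MST), which determines the single-linkage clustering. The second is HDBSCAN\* [7], which describes density-based clusters at all scales. It is computed from an MST in which distances are increased in sparse regions. Wang, Yu, Gu and Shun [19] gave practical parallel algorithms for the Euclidean versions of both problems, with $O(n^2)$ work and polylogarithmic depth. Their quadratic term comes from bichromatic closest pair (BCCP) computations.

Whether geometric MSTs can be computed in close to linear time is an old question [21]. For $\ell_1$ and $\ell_\infty$, the answer is yes in every fixed dimension [11]. For $\ell_2$ in $\mathbb R^3$, the exponent $4/3$ of Agarwal et al. [1] stood until Cheng, Mo and Ding [8] recently obtained $O(n\log^{25}n)$ expected time. Their algorithm uses the fact that a Euclidean ball is a halfspace in the coordinates $(y,\|y\|^2)$.

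Other curved norms lack this structure and have been handled by general range searching. The data structures of Agarwal, Katz and Sharir [2] for semialgebraic norms in $\mathbb R^3$ lead to exponent $3/2$. On the negative side, Euclidean BCCP in dimension at least five is at least as hard as Hopcroft's point–line incidence problem [10, 12], which is conjectured to need $n^{4/3-o(1)}$ time.

This paper shows that almost-linear work in three dimensions does not depend on Euclidean algebra. We prove that the red–blue pairs within $h$ of the minimum distance can be covered by bicliques of almost-linear total size, in which every pair is within $O(h)$ of the minimum. Our algorithm constructs such covers for smaller and smaller $h$. Our contributions are:

- A structure theorem for the nearly minimal entries of any smooth planar kernel with an invertible mixed Hessian (Theorem 4). We extend it to $\ell_p$ norms, whose curvature degenerates along the coordinate planes (Theorem 5).
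- MST and HDBSCAN\* algorithms in $\mathbb R^3$ with almost-linear work and polylogarithmic depth (Theorem 8 and Corollary 9).
- A reduction from Hopcroft's problem to the $\ell_p$ MST problem in $\mathbb R^4$ (Theorem 10).

Suppose that Hopcroft's problem on polynomially bounded integers has no almost-linear algorithm. Then for every $1<p<\infty$, the $\ell_p$ MST can be computed to every inverse-polynomial accuracy in almost-linear time exactly when the dimension is at most three.

Our work bound depends on the precision, so we do not obtain exact trees for arbitrary real inputs. For $p=2$, it is weaker than the bound of [8]. The constants are very large, and we report no experiments.

Section 2 gives definitions, Section 3 proves the structure theorems, and Section 4 presents the algorithms. Section 5 treats four dimensions, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Problem Definitions

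**Norms.** A norm $\|\cdot\|$ on $\mathbb R^3$ is *admissible* if it is one of the following:

- an $\ell_p$ norm with real $1<p<\infty$;
- a norm that is $C^\infty$ away from the origin and whose unit sphere has positive Gaussian curvature everywhere.

We fix an admissible norm and write $|\cdot|$ for Euclidean length.

**HDBSCAN\*.** Let $P\subset[0,1]^3$ consist of $n$ points, and let $k=\mathsf{minPts}\le n$. The *core distance* $\mathrm{cd}(x)$ is the distance from $x$ to its $k$-th nearest point, counting $x$. The *mutual reachability distance* is
$$d_{\rm mr}(x,y)=\max\{\mathrm{cd}(x),\mathrm{cd}(y),\|x-y\|\}.$$
The hierarchy is the dendrogram of an MST under $d_{\rm mr}$, together with the core distances. The case $k=1$ is the ordinary MST.

**Accuracy.** A spanning tree is *$\delta$-accurate* if, for all $x,y$, every edge on the tree path from $x$ to $y$ has weight at most $d_{\rm mr}(x,y)+\delta$. All merge heights are then correct to within $\delta$. If distinct weights differ by more than $\delta$, such a tree is an exact MST.

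### 2.2 Parallel Primitives

We use the work–depth model with unit-cost real arithmetic. We assume that the norm, and its derivatives of any fixed order at smooth points, can be evaluated in constant work. We use standard parallel sorting, selection and graph MST algorithms [14]. Given a weighted tree, the algorithm of [19] computes its dendrogram and reachability plot in $O(n\log n)$ expected work and $O(\log^2n\log\log n)$ depth with high probability.

We also use **maximal nearly independent sets (MaNIS)** [5]. Given nonempty sets of total size $s$, this primitive selects a subfamily with two properties:

1. The sizes of the selected sets sum to at most twice the size of their union.
2. Every input set has at least $1/8$ of its elements in that union.

It takes $O(s)$ expected work and $O(\log^2s)$ expected depth. Running logarithmically many copies makes the depth bound hold with high probability.

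### 2.3 Relevant Techniques

**Kernels and rectangles.** A *kernel* is a function $F$ on $X\times Y$, where $X$ and $Y$ are finite sets of red and blue vertices. A *rectangle* is a product $A\times B\subseteq X\times Y$, and its *size* is $|A|+|B|$. For $F\ge0$, a pair is *$h$-tight* if its value is at most $h$. A rectangle is *$h$-flat* if all its pairs are $h$-tight.

**Density.** We regard a set $E$ of pairs as a bipartite graph without isolated vertices. Its density $\operatorname{dens}(E)$ is its number of edges divided by its number of vertices. We use two standard facts:

- Every nonempty $E$ has a subgraph of minimum degree at least $\operatorname{dens}(E)$.
- If $E$ is partitioned so that each vertex occurs in at most $t$ parts, then some part has density at least $\operatorname{dens}(E)/t$.

A class of nonnegative kernels has the **density property** if for every $\eta>0$ there is a constant $C$ such that the following holds. For every kernel in the class on $n$ vertices, every $h>0$ and every nonempty set $E$ of $h$-tight pairs, some $Ch$-flat rectangle $R$ satisfies
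$$\operatorname{dens}(E\cap R)\ \ge\ \frac1C\left(\frac{\min\{h,1\}}{n}\right)^{\eta}\operatorname{dens}(E).$$

**Separated boxes.** We use a coordinatewise form of well-separation [6]. Two axis-parallel boxes are *separated* if, in each coordinate $i$, their centers differ by some $\lambda_i\in(0,2]$ and their sides are at most $\kappa\lambda_i$. Here $\kappa>0$ is a sufficiently small constant that depends on the norm.

Throughout, $C$ denotes a constant that may change between occurrences.

## 3 The Structure of Nearly Closest Pairs

Locally, a sphere of our norm is the graph of a bivariate function. This leads to kernels in which every vertex has a position in the plane and an arbitrary additive weight.

### 3.1 Nondegenerate Kernels

Give each vertex a position in $[0,1]^2$. We use the same letter for a vertex and its position, although positions may repeat. Consider
$$F(x,y)=f_x+g_y+c(x,y),$$
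where the weights $f_x,g_y$ are arbitrary and $c$ is smooth on $[-1,2]^2\times[-1,2]^2$.

Let $\Gamma=(\partial^2c/\partial x_i\partial y_j)$ be the mixed Hessian. Fix constants $\beta_0,\beta_1,\dots$. The kernel is *nondegenerate* if $|\det\Gamma|\ge1/\beta_0$ and, for every $l\ge0$, the derivatives of $\Gamma$ of order $l$ are bounded by $\beta_l$. The determinant condition is familiar from optimal transport [15, 16]. All constants below may depend on the $\beta_l$.

In Sections 3.1–3.3, $F$ is nonnegative and nondegenerate. Define
$$D(x,x';y,y')=c(x,y)-c(x,y')-c(x',y)+c(x',y').$$
On vertices, we may replace $c$ by $F$ in this formula. The function $D$ is additive along paths in either color. It equals the average of $(x'-x)^{\mathsf T}\Gamma\,(y'-y)$ over the product of the two segments, so
$$|D(x,x';y,y')|\le C|x-x'|\,|y-y'|. \tag{1}$$

A *cell* is a product $I\times J$ of two axis-parallel squares, whose sides we denote by $a$ and $b$. If $(x,y)$ and $(x',y')$ are $h$-tight pairs in a cell, then (1) and $F\ge0$ give
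$$F(x,y')\le 2h+Cab. \tag{2}$$

A *spread list* in $I$ is a sequence of red vertices in $I$ along which one fixed coordinate increases by at least $\rho a$ at each step. Blue spread lists in $J$ use steps of at least $\rho b$. A member is *inner* if it is neither first nor last.

The next lemma shows that flatness on two spread lists extends to every vertex that is tight with an inner member.

**Lemma 1.** *Fix $K\ge3$ and $\rho>0$. There are constants $C_1\ge1$ and $a_*>0$ with the following property. Let $a,b\le a_*$ and $H\ge\max\{a^K,b^K\}$. Let $S$ and $T$ be spread lists of length at least $K$ in $I$ and $J$, such that $S\times T$ is $H$-flat. Let $S^+$ consist of the red vertices in $I$ that are $H$-tight with some inner member of $T$, and define $T^+$ symmetrically. Then:*

*(a) If $0<\theta\le1$, and $x,x'\in S^+$ and $y,y'\in T^+$ satisfy $|x-x'|\le2\theta a$ and $|y-y'|\le2\theta b$, then*
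$$|D(x,x';y,y')|\le C_1(\theta H+a^K+b^K).$$

*(b) The rectangle $S^+\times T^+$ is $C_1H$-flat.*

*Proof.* Let $\gamma>0$ be a small constant, fixed below. If $H\ge\gamma ab$, then (a) follows from (1). So assume $H<\gamma ab$. In this case the constants $C$ will not depend on $\gamma$ or $a_*$. Write $S=(x_1,x_2,\dots)$ and $T=(y_1,y_2,\dots)$.

*Step 1: the lists lie near curves.* Let $\nu$ be the unit vector along $y_2-y_1$, and put
$$\xi(x)=\frac{D(x_1,x;y_1,y_2)}{|y_2-y_1|}.$$
The gradient of $\xi$ is an average of $\Gamma\nu$ over a short segment. It therefore has bounded derivatives and length at least $1/C$.

Let $e^\perp$ be the unit vector along $\nabla\xi(x_1)$, and let $e$ be a perpendicular unit vector. By the implicit function theorem, the zero set of $\xi$ in a fixed neighborhood of $x_1$ is a curve
$$\alpha(s)=x_1+se+\psi(s)e^\perp,\qquad \psi(0)=\psi'(0)=0,$$
with bounded derivatives. Write each $x\in I$ as $\bar x+w_xe^\perp$ with $\bar x=\alpha(s_x)$. Then $|w_x|\le C|\xi(x)|$.

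Symmetrically, the zero set of $y\mapsto D(x_1,x_2;y_1,y)$ is a curve $\beta(t)$. It defines projections $\bar y=\beta(t_y)$ and offsets $w_y$. Since $|D|\le2H$ on $S\times T$, the members of the two lists satisfy
$$|w_x|\le CH/b,\qquad |w_y|\le CH/a. \tag{3}$$

A difference of two members of $S$ thus has $e^\perp$-component at most $C(\gamma+a)a$. Take $\gamma$ and $a_*$ small, and choose the sign of $e$ suitably. Then every forward difference in $S$ is within angle $C(\gamma+a)$ of $e$, and $s_x$ increases by at least $\rho a/2$ per step. The corresponding statements hold for $T$.

Now take four points that satisfy (3) and the distance bounds in (a). Replacing them by their projections one at a time, and using (1), gives
$$|D(x,x';y,y')-D(\bar x,\bar x';\bar y,\bar y')|\le C\theta H. \tag{4}$$

*Step 2: interpolation on the curves.* The function $\Phi(s,t)=D(x_1,\alpha(s);y_1,\beta(t))$ has bounded derivatives. By (4) with $\theta=1$, we have $|\Phi|\le CH$ on a $K\times K$ grid of nodes $(s_{x_i},t_{y_j})$.

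Let $\Pi$ interpolate $\Phi$ on this grid, with degree less than $K$ in each variable. The nodes are separated by $\rho a/2$ and $\rho b/2$. The Lagrange formula and its remainder therefore give, for $|s|\le2a$ and $|t|\le2b$,
$$|\Phi-\Pi|\le C(a^K+b^K),\qquad |\partial_s\partial_t\Pi|\le CH/(ab).$$
Hence any points of $I$ and $J$ that satisfy the distance bounds in (a) also satisfy
$$|D(\bar x,\bar x';\bar y,\bar y')|\le C(\theta^2H+a^K+b^K). \tag{5}$$

*Step 3: $S^+$ and $T^+$ lie near the curves.* Let $x\in S^+$ be $H$-tight with the inner member $y_l$. Since $F\ge0$,
$$D(x_1,x;y_l,y_{l\pm1})\ge-2H.$$
By (1), (3) and (5), we have $|D(x_1,\bar x;y_l,y_{l\pm1})|\le CH$. Subtracting gives
$$D(\bar x,x;y_l,y_{l\pm1})\ge-CH.$$

The vectors $y_{l\pm1}-y_l$ have length at least $\rho b$ and lie within angle $C(\gamma+b)$ of $\pm\nu$. Also, $(e^\perp)^{\mathsf T}\Gamma\nu=|\nabla\xi(x_1)|+O(a+b)$ on the relevant segments. For small $\gamma$ and $a_*$, the left side above therefore equals $\pm w_x\omega_\pm$ with $\omega_\pm\ge b/C$. The two signs together give $|w_x|\le CH/b$.

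Thus (3) holds on $S^+$, and symmetrically on $T^+$, with a larger constant. Now (4) and (5) prove (a).

For (b), let $x\in S^+$ be $H$-tight with $y_l\in T$, and let $y\in T^+$ be $H$-tight with $x_i\in S$. Then $F(x,y)\le D(x_i,x;y_l,y)+2H$. Apply (a) with $\theta=1$ and enlarge $C_1$. ∎

### 3.2 Anchored Edges

Fix a cell with $a,b\le a_*$ and $a^K,b^K\le h$, and a graph $G$ of $h$-tight pairs in it. Fix $\theta\le1/(2C_1^2)$ such that $1/\theta$ is an integer. Divide each of $I$ and $J$ into $\theta^{-2}$ equal square *tiles*. The *label* of a vertex is the set of tiles that contain its neighbors in $G$.

An edge $e=(x,y)$ of $G$ is **anchored** if there are:

- a spread list $S_e$ of $K+2$ neighbors of $y$, all with the same label, whose third member is $x$; and
- a spread list $T_e$ of $K+2$ neighbors of $x$, all with the same label, whose third member is $y$.

Equal labels produce paths of five tight pairs that nearly close into a four-cycle. The same configuration drives the Euclidean five-pair lemma of Cheng, Mo and Ding [8], which rules it out by an exact expansion of squared distances. For a general kernel it can occur, and we show that it forces flatness.

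**Lemma 2.** *There is a constant $C_2\ge1$ such that $S_e\times T_e$ is $C_2h$-flat for every anchored edge $e$.*

*Proof.* Let $e=(x,y)$, and let $H$ be the larger of $h$ and the maximum of $F$ on $S_e\times T_e$. Let $S'$ and $T'$ be the lists of inner members. Take $x'\in S'$ and $y'\in T'$.

The vertex $x'$ has the label of $x$, and $x$ is adjacent to $y'$. So $x'$ has a neighbor $y''$ in the tile of $y'$. Likewise, $y'$ has a neighbor $x''$ in the tile of $x'$. Then $x''\in S_e^+$ and $y''\in T_e^+$, and Lemma 1(a) gives
$$F(x',y')\le 2h+D(x',x'';y',y'')\le H',\qquad H':=2h+C_1(\theta H+2h).$$

Thus $S'\times T'$ is $H'$-flat. The vertices $x$ and $y$ are inner members of these shorter lists. Every member of $S_e$ is adjacent to $y$, and every member of $T_e$ is adjacent to $x$. Lemma 1(b), applied to $S'$, $T'$ and $H'$, now gives $H\le C_1H'\le H/2+Ch$. ∎

**Lemma 3.** *Let $e_0,\dots,e_l$ be anchored edges such that consecutive edges share a vertex. Then $S_{e_0}\times T_{e_l}$ is $C_2C_1^{\,l}h$-flat.*

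*Proof.* We use induction on $l$, with Lemma 2 as the base case. Put $H=C_2C_1^{\,l-1}h$.

If $e_{l-1}$ and $e_l$ share a red vertex, apply Lemma 1(b) to $S_{e_{l-1}}$ and $T_{e_{l-1}}$. The induction hypothesis puts $S_{e_0}$ in $S^+$. The shared vertex is inner in $S_{e_{l-1}}$, which puts $T_{e_l}$ in $T^+$.

If they share a blue vertex $y$, apply Lemma 1(b) to $S_{e_l}$ and $T_{e_l}$. By induction, every member of $S_{e_0}$ is $H$-tight with $y$, which is inner in $T_{e_l}$. ∎

### 3.3 Finding a Dense Flat Rectangle

We now find a cell with many anchored edges. We first pass to a cell in which neighborhoods are not concentrated, as in Wolff's two-ends reduction [20]. A label carries only a bounded amount of information, so conditioning on it has little effect at most scales. This step is in the style of the entropy arguments of [13, 18].

**Theorem 4.** *Nonnegative nondegenerate kernels have the density property.*

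*Proof.* Let $0<\eta<1$, and choose constants in the following order:

- $K=\lceil1/\eta\rceil+2$, $W=4(K+2)^2$ and $\tau=\eta^2/(512W)$;
- $\rho$, with $1/\rho$ an integer and $\eta\ln(1/\rho)\ge2\ln(1/\tau)+26$;
- $C_1$, $a_*$ and $\theta$ as above;
- $L=\lceil1536\,\theta^{-2}\eta^{-2}\rceil$.

If $h$ is bounded below by a constant, then (2) shows that the vertices of $E$ span a $Ch$-flat rectangle. We may therefore assume that $h<1$ is small enough that $a_0=1/\lceil h^{-\eta}\rceil$ lies in $[h,a_*]$. Note that $a_0^K\le h$.

*Step 1: choosing a cell.* Use nested grids with sides $a_0\rho^i$ for $i\ge0$, assigning boundary points consistently. Consider all cells of grid squares with $a,b\ge\rho^Lh$, and all nonempty subgraphs of $E$ in them. Choose a cell $I\times J$ and a subgraph $G$ that maximize $\operatorname{dens}(G)(ab)^{-\eta}$.

Each vertex occurs in at most $a_0^{-2}$ cells of the coarsest grids, so
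$$\operatorname{dens}(G)\ge(ab)^\eta a_0^2\operatorname{dens}(E)\ge h^{4\eta}\operatorname{dens}(E)/C.$$
If $\min\{a,b\}<h$, then (2) finishes the proof. Otherwise, the next $L$ grid levels on both sides took part in the maximization.

*Step 2: neighborhoods branch at many scales.* Let $(x,y)$ be a uniformly random edge of $G$. Let $I=I_0\supset\dots\supset I_L$ be the successive grid squares containing $x$, and define $J_j$ for $y$ in the same way. Put
$$\pi_i=\Pr[I_{i+1}\mid y,I_i],\qquad q=\prod_{i<L}\pi_i=\Pr[I_L\mid y].$$
These probabilities are evaluated at the sampled outcome, so they are random variables.

Let $\lambda=10\rho^{\eta L}\le1$ and $\omega=\Pr[q\ge\lambda]$. Partition the edges with $q\ge\lambda$ according to $I_L$. Each vertex occurs in at most $1/\lambda$ parts, so some part has density at least $\omega\lambda\operatorname{dens}(G)$. Maximality gives $\omega\lambda\le\rho^{\eta L}$, that is, $\omega\le1/10$.

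A square has $\rho^{-2}$ children, so $\Pr[\pi_i\le\rho^2e^{-z}]\le e^{-z}$ for $z\ge0$. Thus $\max\{0,\ln(\rho^2/\pi_i)\}$ has expectation at most $1$. The sum of these $L$ variables is at most $10L$ with probability at least $9/10$.

Let $L'$ count the indices with $\pi_i\le\tau$. With probability at least $4/5$,
$$\eta L\ln(1/\rho)-\ln10\ \le\ \ln(1/q)\ \le\ L\ln(1/\tau)+2L'\ln(1/\rho)+10L.$$
By the choice of $\rho$, this implies $L'\ge\eta L/4$.

The same holds for $\pi'_j=\Pr[J_{j+1}\mid x,J_j]$. Choosing $i$ and $j$ independently and uniformly from $\{0,\dots,L-1\}$, we obtain
$$\Pr[\pi_i\le\tau\text{ and }\pi'_j\le\tau]\ \ge\ \tfrac35(\eta/4)^2\ \ge\ \eta^2/32. \tag{6}$$

*Step 3: conditioning on labels.* Let $\ell_j$ be the label of $x$ in the graph $G\cap(I_i\times J_j)$. It does not depend on $i$. Given $y$, it takes at most $2^{\theta^{-2}}$ values. For fixed $j$, put
$$\pi_{ij}=\Pr[I_{i+1}\mid y,I_i,\ell_j],\qquad Z_i=\pi_{ij}/\pi_i.$$
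By the chain rule, $\sum_i\mathbb E\ln Z_i$ is the mutual information of $I_L$ and $\ell_j$ given $y$. It is therefore at most $\theta^{-2}$.

Summing over the children of $I_i$ shows that $\mathbb E[1/Z_i]\le1$. The function $\ln z+1/z-1$ is nonnegative, and it exceeds $1/6$ for $z\ge2$. Hence $\Pr[Z_i\ge2]\le6\,\mathbb E\ln Z_i$. For random $i$ and $j$, this gives
$$\Pr[\pi_{ij}\ge2\pi_i]\le6\theta^{-2}/L\le\eta^2/256. \tag{7}$$

Now fix $i$, $j$, $y$, $I_i$ and $\ell_j$. Let $\mathcal C$ be the set of neighbors of $y$ in $I_i$ with this label. Call a member *exposed* if it is not third in any spread list of $K+2$ members of $\mathcal C$.

The exposed members occupy at most $W$ children of $I_i$. Otherwise they would occupy more than $2(K+2)$ rows, or more than $2(K+2)$ columns. Taking every second such row or column would give a spread list of $K+2$ exposed members, which is a contradiction. Therefore
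$$\Pr[x\text{ is exposed and }\pi_{ij}\le2\tau]\le2\tau W=\eta^2/256. \tag{8}$$

Subtract (7), (8) and their blue counterparts from (6). With probability at least $\eta^2/64$, the sampled edge is anchored in its cell $I_i\times J_j$. Fix $i$ and $j$ for which this bound holds. Each vertex occurs in at most $\rho^{-2L}$ cells of these levels. So in one cell, the anchored edges form a graph of density $\Delta\ge\operatorname{dens}(G)/C$.

*Step 4: growing a ball.* Take a subgraph of these anchored edges with minimum degree at least $\Delta$. Let $V_l$ be the ball of graph radius $l$ around one of its vertices. For some $l\le1/\eta$, we have $|V_{l+1}|\le n^\eta|V_l|$. The graph induced on $V_{l+1}$ then has density at least $\Delta n^{-\eta}/2$.

Any red and any blue vertex of $V_{l+1}$ are joined by a path of at most $2/\eta+2$ anchored edges. By Lemma 3, $V_{l+1}$ spans a $Ch$-flat rectangle. The total loss in density is at most $Ch^{-4\eta}n^\eta$. Replacing $\eta$ by $\eta/4$ completes the proof. ∎

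### 3.4 From Kernels to Norms

For $\ell_p$ with $p\ne2$, the ratio of the principal curvatures is unbounded near the coordinate planes. We apply Theorem 4 twice. The first application shrinks the more curved direction until the two directions can be put on the same scale.

**Theorem 5.** *Let $X$ and $Y$ be finite sets in two separated boxes, and let $m$ be their minimum distance in an admissible norm. The kernels $\|y-x\|-m$ have the density property, with constants independent of the boxes.*

*Proof.* Scale so that $\max_i\lambda_i=1$. This multiplies $h$ by at least $1/2$. The difference $z=y-x$ stays within $O(\kappa)$ of the difference of the centers.

Suppose first that the norm is smooth and positively curved. After permuting and reflecting coordinates, $\partial\|z\|/\partial z_3$ is bounded below by a positive constant near these differences. There the sphere of radius $m$ is a graph $z_3=-\varphi(z_1,z_2)$. The kernel $\|z\|-m$ is within constant factors of
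$$F'=y_3-x_3+\varphi(y_1-x_1,\,y_2-x_2).$$
By compactness, $\varphi$ has bounded derivatives and Hessian determinant at least $1/C$. So $F'$ is nondegenerate after we translate and rescale the first two coordinates by $1/\kappa$. Theorem 4 applies.

For $\ell_p$, permute and reflect so that all $z_i>0$ and $\lambda_1\le\lambda_2\le\lambda_3=1$. The comparison with $F'$ still holds, with
$$\varphi=Q(z_1^p+z_2^p),\qquad Q(\sigma)=-(m^p-\sigma)^{1/p}.$$
Put $w_i=z_i/\lambda_i$ and $\mu=(\lambda_1/\lambda_2)^p\le1$. We work on the domain $|w_i-1|\le10\kappa$, where $m^p-z_1^p-z_2^p\in[1/2,2]$. There $\varphi/\lambda_2^p=\Psi(w_2)+\mu\chi(w_1,w_2)$, with
$$\Psi=\frac{Q(\lambda_2^pw_2^p)}{\lambda_2^p},\qquad \chi=w_1^p\int_0^1Q'(\lambda_2^pw_2^p+\sigma\lambda_1^pw_1^p)\,d\sigma .$$
The functions $\Psi'$ and $\chi$, and all their derivatives, are bounded uniformly in $\lambda_1$ and $\lambda_2$. Since $Q'\ge1/C$ and $Q''\ge0$,
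$$\Psi''\ge1/C,\qquad \operatorname{Hess}(\Psi+\mu\chi)\succeq\operatorname{diag}(\mu,1)/C. \tag{9}$$

Let $F''=F'/\lambda_2^p$. The given pairs are $h'$-tight for $F''$, where $h'=Ch/\lambda_2^p$. It suffices to find a dense $Ch'$-flat rectangle for $F''$. Rescale the first two red and blue coordinates to $u,v\in[0,1]^2$, so that $w_i$ is a constant plus $\kappa(v_i-u_i)$.

*First application.* Obtain $F_1$ from $F''$ by replacing $\mu\chi$ with $\mu\sup\chi$. Then $F''\le F_1\le F''+C\mu$. The kernel $F_1$ is nondegenerate, with positions $(0,u_2)$ and $(0,v_2)$ and smooth part $u_1v_1+\Psi$. Theorem 4 gives a dense rectangle on which $F_1\le C(h'+\mu)$. If $h'\ge\mu$, we are done.

*Second application.* Otherwise, let $a$ and $b$ be the lengths of the ranges of $u_2$ and $v_2$ on this rectangle. Evaluate $D$ for $F_1$ at the extreme vertices. Since $\Psi''\ge1/C$, we get $ab\le C\mu$. Enlarge the two ranges within $[0,1]$, if necessary, so that $\mu\le ab\le C\mu$. Then rescale each range to $[0,1]$.

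The mixed Hessian of $F''/\mu$ becomes
$$-\kappa^2\begin{pmatrix}\chi_{11}&b\chi_{12}\\ a\chi_{12}&ab\,(\Psi''/\mu+\chi_{22})\end{pmatrix}.$$
Its entries and their derivatives are bounded. By (9), its determinant is at least $ab/(C\mu)\ge1/C$. So Theorem 4 applies inside the rectangle, with tolerance $h'/\mu$.

Both tolerances are at least $h$. Using $\eta/2$ in each application proves the theorem. ∎

## 4 Parallel MST and HDBSCAN\*

We first solve BCCP on $n$ points in two separated boxes, with additive error $1/M$ for a parameter $M\ge n$. Fix $\epsilon>0$. We assume that $M$ exceeds a large constant, since otherwise brute force suffices.

Cut each box into $\lceil M^\epsilon\rceil^3$ congruent boxes and handle each pair of small boxes separately. In the variables $z_i/\lambda_i$, an admissible norm has bounded derivatives of every order. Its Taylor polynomial $\tilde F$ of degree $\lceil3/\epsilon\rceil$ therefore has error at most $M^{-2}$ on a pair of small boxes. We can write $\tilde F(x,y)=\langle\mathbf x,\mathbf y\rangle$ with vectors of constant dimension $N=N(\epsilon)$.

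### 4.1 Constructing a Cover in Parallel

Let $A'\times B'$ be a rectangle of size $s$, and let $h\ge M^{-2}$. Put $\hat F=\tilde F-\min_{A'\times B'}\tilde F$. In this subsection, tightness and flatness refer to $\hat F$.

By Theorem 5 and the Taylor error bound, for every $\eta>0$ there is a constant $C_3$ such that, with $\Lambda=C_3M^\eta$:

> **(D)** Every nonempty set $E$ of $2h$-tight pairs has a subgraph of minimum degree at least $|E|/(\Lambda s)$ inside a $C_3h$-flat rectangle.

**Canonical rectangles.** For each $Z\subseteq A'$ with $|Z|\le N+1$, define
$$B_Z=\{y\in B':\hat F(z,y)\le C_3h\text{ for all }z\in Z\},$$
$$A_Z=\{x\in A':\hat F(x,y)\le(N+1)C_3h\text{ for all }y\in B_Z\}.$$
Every $C_3h$-flat rectangle $A_0\times B_0$ lies in some $A_Z\times B_Z$. Indeed, $\hat F$ has rank at most $N+1$. Choose $Z$ to be a basis of maximum volume among the rows indexed by $A_0$, that is, a barycentric spanner [3]. By Cramer's rule, every such row is a combination of the rows of $Z$ with coefficients in $[-1,1]$. Hence $B_0\subseteq B_Z$ and $A_0\subseteq A_Z$.

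We cover the tight pairs greedily by dense subgraphs, as in the construction of 2-hop labels [9]. We find these subgraphs by parallel peeling [4].

**Algorithm 1: Cover**$(A',B',h)$

Initially all $2h$-tight pairs are uncovered. Repeat the following phase until none remain.

1. Let $E$ be the set of uncovered pairs. Set $\lambda=|E|/(2\Lambda s)$, and set $G_Z=E\cap(A_Z\times B_Z)$ for every $Z$.
2. Repeat until every $G_Z$ is empty:
   - In parallel for each $Z$: while $G_Z$ is nonempty and has density below $\lambda/4$, delete all its vertices of degree below $\lambda$.
   - Run MaNIS on the nonempty edge sets $G_Z$.
   - Output the rectangle spanned by each selected $G_Z$. Mark its edges as covered and delete them from all the graphs.

**Lemma 6.** *Algorithm 1 covers the $2h$-tight pairs by $(N+1)C_3h$-flat rectangles of total size $O(\Lambda s\log M)$. It takes $s^{N+3}\log^{O(1)}M$ expected work and $\log^{O(1)}M$ depth with high probability.*

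*Proof.* Each peeling step removes at least half the vertices of its graph. Each MaNIS step removes at least $1/8$ of the edges of every nonempty graph. A phase therefore has polylogarithmic depth.

Peeling never deletes an edge of a subgraph of minimum degree at least $\lambda$. Suppose that at least half of $E$ is still uncovered at the end of a phase. By (D), some $A_Z\times B_Z$ contains such a subgraph consisting of uncovered pairs. Then $G_Z$ is nonempty, which is a contradiction. So there are $O(\log M)$ phases.

Every selected graph has density at least $\lambda/4$. The edge counts of the graphs selected in one phase sum to at most $2|E|$. Their vertex counts therefore sum to at most $8|E|/\lambda=16\Lambda s$.

For the work bound, there are $O(s^{N+1})$ graphs, each with at most $s^2$ edges. ∎

### 4.2 Bichromatic Closest Pair

Algorithm 1 is too expensive to run on all points. However, if $\tilde F$ varies by at most $H$ on a rectangle, then there are only $r^{O(N)}$ distinguishable rows and columns at precision $H/r$. We run the algorithm on their representatives.

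Set $r=\lceil M^\sigma\rceil$ and $t=2(2^Nr+2)^N$. We choose the constant $\sigma\in(0,1/2)$ small enough that $t^{N+3}=O(M^{\epsilon/2})$.

**Grouping.** Given a rectangle $A\times B$ and $h=H/r$, choose a basis $\mathbf y_1,\mathbf y_2,\dots$ among the blue vectors by Gram–Schmidt, always taking the vector with the largest residual. All coefficients on the residual vectors have absolute value at most $1$. Back-substitution then expresses every blue vector in this basis with coefficients of total absolute value at most $2^N$.

Group the red points by rounding each value $\tilde F(x,y_i)$ down to a grid of width $h/2^N$. Two rows in the same group differ by at most $h$ throughout $B$. Group the blue points symmetrically. This gives at most $t$ groups in total.

**Algorithm 2: Refine**$(A,B,H)$, where $\tilde F$ varies by at most $H$ on $A\times B$

1. If $H\le1/(2M)$, report any pair of $A\times B$ and stop.
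2. Set $h=H/r$ and form the groups. Split them into chunks of size $\lceil(|A|+|B|)/t\rceil$, with at most one smaller chunk per group.
3. Choose one representative per chunk, and run Cover on the representatives with tolerance $h$.
4. Expand each output rectangle to whole chunks. Recurse on all of them in parallel, with bound $((N+1)C_3+4)h$.

We start with $H=O(1)$ on each pair of small boxes, and return the closest reported pair.

**Lemma 7.** *For every $\epsilon>0$ and $M\ge n$, BCCP on $n$ points in separated boxes can be solved with additive error $1/M$ in $O(nM^\epsilon)$ expected work and $\log^{O(1)}M$ depth with high probability.*

*Proof.* Replacing a pair by its representatives changes $\tilde F$ by at most $2h$. This justifies the bound in Step 4. It also shows that the representatives of a minimizing pair are $2h$-tight. So a minimizing pair survives to a leaf of the recursion, and the total error is at most $1/(2M)+2M^{-2}\le1/M$.

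For large $M$, each level divides $H$ by at least $\sqrt r$. There are thus $O(1/\sigma)$ levels, independently of $\eta$.

A call on $n'$ points has $s\le\min\{n',2t\}$ chunks, and $s\lceil n'/t\rceil\le4n'$. By Lemma 6, its children have total size $O(\Lambda n'\log M)$, and its own work is $O(n'M^\epsilon)$. Choose $\eta$ so small that the growth over all levels is $O(M^\epsilon)$.

The initial subdivision copies each point $O(M^{3\epsilon})$ times. The total work is therefore $O(nM^{5\epsilon})$, and we replace $\epsilon$ by $\epsilon/5$. ∎

### 4.3 The Spanning Tree

As in [6, 19], we generate one edge for each separated pair and take an MST of these edges. The edge of a pair nearly minimizes the mutual reachability distance.

**Theorem 8.** *Fix an admissible norm and $\epsilon>0$. Let $P\subset[0,1]^3$ have $n$ points, let $0<\delta<1/2$, and put $M=n/\delta$. A $\delta$-accurate spanning tree for $\mathsf{minPts}=k$, together with its dendrogram and reachability plot, can be computed in*
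$$O(nM^\epsilon+nk\log M)$$
*expected work and $\log^{O(1)}M$ depth with high probability.*

*Proof.* Let $\zeta=\Theta(M^{-2})$ be a power of two, with a sufficiently small implied constant. Round the points to $\zeta\mathbb Z^3$. This changes all distances and core distances by $O(\zeta)$. From now on we work with the rounded multiset.

*Core distances.* A point of multiplicity at least $k$ has core distance zero. For any other point $x$, let $\ell(x)\ge\zeta/2$ be the largest power of two such that the $3\times3\times3$ block of half-open grid cubes of side $\ell(x)$ around $x$ contains fewer than $k$ points. Then $\mathrm{cd}(x)=O(\ell(x))$. We find it by selection among the points in $O(1)$ nearby cubes of that side.

A cube of side $\ell$ contains fewer than $k$ points with $\ell(x)=\ell$. So each point is scanned $O(k)$ times per scale, for $O(nk\log M)$ work in total. Coincident points have equal core distances. We join them by a star and keep one copy.

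*Separated pairs.* Make a red copy of the points, and a blue copy shifted by $\zeta/2$ in every coordinate. In each coordinate, a red value and a blue value now differ by at least $\zeta/2$.

For two such values, take the largest $\ell$ for which their dyadic intervals of length $\ell$ have centers at least $\ell/\kappa$ apart. Then $\ell=\Omega(\zeta)$, and by maximality the centers are $O(\ell)$ apart. So the pairs of values are covered by pairs of intervals, with each value in $O(\log M)$ of them. We generate these by enumerating scales and nearby intervals.

Taking products over the three coordinates gives separated pairs of boxes that cover all red–blue pairs. Each point lies in $O(\log^3M)$ of them. If $x\ne y$, then the boxes covering $(x,y)$ have norm diameter at most $\|x-y\|/2$, because $\kappa$ is small.

*Candidate edges.* In each pair of boxes, we find a pair that minimizes $d_{\rm mr}$ up to $O(\zeta)$. For a threshold $\omega$, apply Lemma 7 with parameter $1/\zeta$ to the points with core distance at most $\omega$. Call $\omega$ *successful* if this returns a pair at distance at most $\omega+C\zeta$.

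Every threshold at or above the optimum is successful, and $-\zeta$ is not. Binary search over the multiples of $\zeta$ finds a successful $\omega$ for which $\omega-\zeta$ is unsuccessful. Its pair is within $O(\zeta)$ of the optimum. We discard loops and compute an MST of these edges and the stars.

*Accuracy.* Let $x\ne y$, and let $(x',y')$ be the candidate edge of a pair of boxes covering $(x,y)$. Then $d_{\rm mr}(x',y')\le d_{\rm mr}(x,y)+C\zeta$ and $\|x-x'\|\le\|x-y\|/2$. Since $\mathrm{cd}(x')\le d_{\rm mr}(x',y')$, we also have
$$d_{\rm mr}(x,x')\le d_{\rm mr}(x,y)+C\zeta.$$
The same bounds hold for $y$ and $y'$.

Connect $x$ to $x'$ and $y'$ to $y$ recursively. Distances halve at each level, so the recursion has depth $O(\log(1/\zeta))$. It produces a path from $x$ to $y$ whose edge weights are at most $d_{\rm mr}(x,y)+O(\zeta\log(1/\zeta))$. Star edges do not increase this bound. An MST minimizes the heaviest edge on every path, so our tree is $\delta$-accurate for the original points.

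Lemma 7 gives the stated bounds after adjusting $\epsilon$. The algorithm of [19] then builds the dendrogram and reachability plot. ∎

**Corollary 9.** *Fix an integer $p\ge2$ and $\epsilon>0$. For $n$ points in $\{0,\dots,U\}^3$ with $U=n^{O(1)}$, the exact $\ell_p$ MST can be computed in $O(n^{1+\epsilon})$ expected work. The exact HDBSCAN\* hierarchy can be computed in $O(n^{1+\epsilon}+nk\log n)$ expected work. Both computations have polylogarithmic depth with high probability.*

*Proof.* The $p$-th powers of the distances are integers, so distinct distances differ by at least $(3U)^{1-p}/p$. Every value of $d_{\rm mr}$ is a distance. Scale by $1/U$ and apply Theorem 8 with $\delta=(3U)^{-p}/p$. The rounding preserves strict inequalities between distances, so the selected $k$-th neighbors also give the exact core distances. ∎

## 5 Four Dimensions

In *Hopcroft's problem*, we are given $n$ points $(s,u)$ and $n$ lines $(t,v)$ with integer entries in $[-V,V]$. We must decide whether $st+u+v=0$ for some point and line. Following the idea of Erickson [10], we square this expression. We then realize the square as the fourth-order term of an $\ell_p$ distance.

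**Theorem 10.** *For every fixed $1<p<\infty$, Hopcroft's problem reduces in $O(n)$ arithmetic operations to computing a $\delta$-accurate $\ell_p$ spanning tree of $2n$ points in $[0,1]^4$, with $k=1$ and $\delta=\Theta(V^{-12})$.*

*Proof.* Divide $s$ and $t$ by $V$, and divide $u$ and $v$ by $V^2$. Nonzero values of $|st+u+v|$ are now at least $V^{-2}$. Put
$$a_2=u-\tfrac14s^2,\qquad a_1=-\tfrac{p-1}2s^2-a_2,$$
$$b_1=-\tfrac18v-\tfrac14t^2,\qquad b_2=-\tfrac{p-1}2t^2-b_1.$$
For a small $\tau>0$, define a red point $x(s,u)$ and a blue point $y(t,v)$ by
$$x_{1,2}=1\pm\tau s+\tau^2a_1+\tau^4f,\qquad x_{3,4}=1+\tau^2a_2\pm\tfrac14\tau^3su,$$
$$-y_{1,2}=\tau^2b_1\pm\tfrac14\tau^3tv+\tau^4g,\qquad -y_{3,4}=\pm\tau t+\tau^2b_2.$$
The upper sign belongs to the first index. The polynomials $f(s,u)$ and $g(t,v)$ are chosen below.

Write $c_j=\binom pj$. For $S=O(\tau)$ and $W=O(\tau^2)$,
$$(1+W+S)^p+(1+W-S)^p=2+2pW+2c_2(S^2+W^2)+6c_3S^2W+2c_4S^4+O(\tau^6).$$
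Apply this to both coordinate pairs of $x-y$. The terms of order $\tau^2$ cancel, by the choice of $a_1$ and $b_2$. Since $6c_3=2(p-2)c_2$, the terms of order $\tau^4$ that involve both colors sum to
$$4c_2\Big[\tfrac14st(u+v)+\big(a_1+\tfrac{p-2}2s^2\big)b_1+a_2\big(b_2+\tfrac{p-2}2t^2\big)\Big].$$
The last two terms in the bracket sum to
$$-2\big(a_2+\tfrac14s^2\big)\big(b_1+\tfrac14t^2\big)+\tfrac18s^2t^2=\tfrac14uv+\tfrac18s^2t^2.$$
So the bracket equals $\frac18\big[(st+u+v)^2-u^2-v^2\big]$.

The polynomials $f$ and $g$ contribute $2p(f+g)$ at order $\tau^4$. Choose them to cancel the remaining terms that depend on one color only. Then
$$\|x-y\|_p^p=4+\tfrac{p(p-1)}4\,\tau^4(st+u+v)^2+O(\tau^6).$$

Take $\tau$ to be a small constant times $V^{-2}$. The minimum red–blue distances of instances with and without an incidence are then separated by a gap of $\Omega(V^{-12})$. The shortest red–blue edge of a $\delta$-accurate tree is within $\delta$ of the minimum. It therefore decides the instance when $\delta$ is a small constant times $V^{-12}$. A translation and a constant scaling place the points in $[0,1]^4$. ∎

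Rounding these points to a grid of width $\delta/100$ gives the same hardness for exact MSTs of polynomially bounded integer points, when $V=n^{O(1)}$.

## 6 Conclusion

In three dimensions, minimum spanning trees, and HDBSCAN\* hierarchies with constant minPts, can be computed to inverse-polynomial accuracy in almost-linear work and polylogarithmic depth. This holds for all $\ell_p$ norms with $1<p<\infty$ and for all smooth, positively curved norms. For these $\ell_p$ norms, the same bound in four dimensions would give an almost-linear algorithm for Hopcroft's problem. We leave open whether the dependence on precision can be removed, and whether exponent $4/3$ can be reached in four dimensions for every $p$.

## References

1. P. K. Agarwal, H. Edelsbrunner, O. Schwarzkopf, E. Welzl. Euclidean minimum spanning trees and bichromatic closest pairs. *Discrete Comput. Geom.*, 1991.
2. P. K. Agarwal, M. J. Katz, M. Sharir. Dynamic nearest-neighbor searching under general metrics in $\mathbb R^3$ and its applications. arXiv:2603.26585, 2026.
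3. B. Awerbuch, R. Kleinberg. Adaptive routing with end-to-end feedback: distributed learning and geometric approaches. *STOC*, 2004.
4. B. Bahmani, R. Kumar, S. Vassilvitskii. Densest subgraph in streaming and MapReduce. *PVLDB*, 2012.
5. G. E. Blelloch, R. Peng, K. Tangwongsan. Linear-work greedy parallel approximate set cover and variants. *SPAA*, 2011.
6. P. B. Callahan, S. R. Kosaraju. Faster algorithms for some geometric graph problems in higher dimensions. *SODA*, 1993.
7. R. J. G. B. Campello, D. Moulavi, A. Zimek, J. Sander. Hierarchical density estimates for data clustering, visualization, and outlier detection. *ACM TKDD*, 2015.
8. K. Cheng, G. Mo, H. Ding. Euclidean minimum spanning trees in three dimensions in near-linear time. arXiv:2612.39536, 2026.
9. E. Cohen, E. Halperin, H. Kaplan, U. Zwick. Reachability and distance queries via 2-hop labels. *SIAM J. Comput.*, 2003.
10. J. Erickson. On the relative complexities of some geometric problems. *CCCG*, 1995.
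11. H. N. Gabow, J. L. Bentley, R. E. Tarjan. Scaling and related techniques for geometry problems. *STOC*, 1984.
12. J. Gan, Y. Tao. DBSCAN revisited: mis-claim, un-fixability, and approximation. *SIGMOD*, 2015.
13. M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. *Ann. of Math.*, 2014.
14. J. JáJá. *An Introduction to Parallel Algorithms*. Addison-Wesley, 1992.
15. X.-N. Ma, N. S. Trudinger, X.-J. Wang. Regularity of potential functions of the optimal transportation problem. *Arch. Ration. Mech. Anal.*, 2005.
16. R. J. McCann, B. Pass, M. Warren. Rectifiability of optimal transportation plans. *Canad. J. Math.*, 2012.
17. J. S. B. Mitchell, J. O'Rourke. Computational geometry column 42. *Int. J. Comput. Geom. Appl.*, 2001.
18. T. Tao. Szemerédi's regularity lemma revisited. *Contrib. Discrete Math.*, 2006.
19. Y. Wang, S. Yu, Y. Gu, J. Shun. Fast parallel algorithms for Euclidean minimum spanning tree and hierarchical spatial clustering. *SIGMOD*, 2021. arXiv:2104.01126.
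20. T. Wolff. An improved bound for Kakeya type maximal functions. *Rev. Mat. Iberoamericana*, 1995.
21. A. C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. *SIAM J. Comput.*, 1982. See also Problem 5 of [17].
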